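\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Motivic Euler characteristics in genus 3 and 4]
{The motivic Euler characteristics of $\Mb_{3,n}$ and $\Mb_{4,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz theorem for the Torelli map in genus $3$ and $4$: outside the middle degree, the inner cohomology of every symplectic local system comes from the moduli space of abelian varieties. This gives, for all $n$, a formula for the motivic Euler characteristics of $\Mb_{3,n}$ and $\Mb_{4,n}$ modulo Siegel and lower genus terms. As a consequence, the even cohomology of $\Mb_{3,n}$ comes from modular forms, and its $L$-functions have meromorphic continuation.
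\end{abstract}

\maketitle

\section{Introduction}

Let $\Mb_{g,n}$ be the moduli stack of stable $n$-pointed curves of genus $g$, regarded over $\Q$. Fix a prime $\ell$, and let $\mathsf K$ be the Grothendieck ring of continuous finite dimensional $\overline\Q_\ell$-representations of $\mathrm{Gal}(\overline\Q/\Q)$. The motivic Euler characteristic of a local system $\W$ on a stack $X$ is
\[
e_c(X,\W):=\sum_k(-1)^k[H^k_c(X,\W)]\in\mathsf K .
\]
We omit $\W$ when it is trivial, and we set $\LL:=e_c(\mathbb A^1)$. By purity, $e_c(\Mb_{g,n})$ determines every cohomology group of $\Mb_{g,n}$ up to semisimplification.

The stratification by stable graphs reduces the study of $e_c(\Mb_{g,n})$ to that of certain local systems. Let $\A_g$ be the stack of principally polarized abelian varieties of dimension $g$, and let $\V$ be the local system of their first cohomology groups. Each partition $\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq0)$ defines an irreducible symplectic local system $\V_\lambda\subset\V^{\otimes|\lambda|}$, which we pull back to $\M_g$.

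In genus $1$ and $2$ the cohomology of these local systems is described by modular forms. From genus $3$ on, the theory of $\A_g$ does not account for it. If $|\lambda|$ is odd, the automorphism $-1$ kills all the cohomology of $\V_\lambda$ on $\A_g$, but not on $\M_g$. Moreover, for $g\geq4$ the Torelli map is not dominant. Our purpose is to show that, for $g=3,4$, anything new is confined to one pure representation for each $\lambda$.

We use the following notation.
\begin{itemize}
\item The \emph{inner cohomology} $H^k_!$ is the image of $H^k_c\to H^k$. We put
\[
T_{g,\lambda}:=H^{3g-3}_!(\M_g,\V_\lambda).
\]
This representation is pure of weight $3g-3+|\lambda|$.
\item A \emph{Siegel representation of genus $h$} is an irreducible constituent of some $H^i_c(\A_h,\V_\mu)$ or $H^i(\A_h,\V_\mu)$.
\item $\mathsf S_g\subset\mathsf K$ is the subgroup generated by the Tate twists of the irreducible constituents of the products $R_1\otimes\dots\otimes R_r$, $r\geq0$, where $R_i$ is Siegel of genus $h_i$ and $\sum h_i\leq g$.
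\item $\mathsf B_3$ is defined like $\mathsf S_3$, but with all $h_i\leq2$.
\item $\mathsf B_4$ is generated by $\mathsf S_4$ and by the Tate twists of the irreducible constituents of the $T_{3,\mu}\otimes R$, with $R$ trivial or Siegel of genus $1$.
\end{itemize}

The geometric result is the following. By Poincar\'e duality it also covers the degrees above the middle one.

\begin{theorem}\label{lef}
Let $g=3$ or $4$, and let $k<3g-3$.

i) If $|\lambda|$ is even, $H^k_!(\M_g,\V_\lambda)$ lies in the image of $H^k(\A_g,\V_\lambda)$.

ii) If $|\lambda|$ is odd, $H^k_!(\M_3,\V_\lambda)=0$.

iii) If $|\lambda|$ is odd, $H^k_!(\M_4,\V_\lambda)$ is a subquotient of
\[
H^{k-1}(\A_4,{\textstyle\bigwedge^5}\V\otimes\V_\lambda)(2)\ \oplus\
H^{k-3}(\A_4,{\textstyle\bigwedge^7}\V\otimes\V_\lambda)(2).
\]
\end{theorem}

To pass to stable curves, we introduce the series
\[
K_g(t):=\sum_{n\geq0}e_c(\Mb_{g,n})\frac{t^n}{n!},\qquad
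D=t+\sum_{n\geq2}e_c(\M_{0,n+1})\frac{D^n}{n!},\qquad E:=\log(1+D),
\]
where $e_c(\M_{0,n+1})=\prod_{i=2}^{n-1}(\LL-i)$. Let $I_m$ be the modified Bessel functions, and put $r_i=g+1-i$ and $l_i=\lambda_i+r_i$. The determinant
\[
B_\lambda(y):=\LL^{-|\lambda|/2}\det\Big(I_{l_i-r_j}(2y\sqrt\LL)-I_{l_i+r_j}(2y\sqrt\LL)\Big)_{1\leq i,j\leq g}
\]
is a power series in $y$ with coefficients in $\Q[\LL]$, divisible by $y^{|\lambda|}$. The congruences below refer to the coefficients of $t^n/n!$.

\begin{theorem}\label{genus3}
Modulo $\mathsf B_3$,
\[
K_3(t)\equiv(1+D)^{1+\LL}\Big(\sum_{|\lambda|\ \mathrm{even}}e_c(\A_3,\V_\lambda)B_\lambda(E)-\sum_{|\lambda|\ \mathrm{odd}}T_{3,\lambda}B_\lambda(E)\Big).
\]
\end{theorem}

\begin{theorem}\label{genus4}
Modulo $\mathsf B_4$,
\[
K_4(t)\equiv-(1+D)^{1+\LL}\sum_\lambda T_{4,\lambda}\,B_\lambda(-E).
\]
\end{theorem}

The representations $T_{3,\lambda}$ in Theorem \ref{genus3} have odd weight, so they do not contribute to even cohomology. Write $f,f'$ for elliptic cuspidal eigenforms, and $F_2,F_3$ for vector-valued Siegel cuspidal eigenforms of genus $2$ and $3$, all of level one. Let $\rho_f,\rho_{F_2},\rho_{F_3}$ be their spin Galois representations, of dimensions $2,4,8$.

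\begin{theorem}\label{hw}
Let $n\geq0$ and let $k$ be even. Every irreducible constituent of $H^k(\Mb_{3,n})$ is a Tate twist of a constituent of one of
\[
1,\qquad\rho_f\otimes\rho_{f'},\qquad\rho_f\otimes\rho_{F_2},\qquad\rho_{F_3}.
\]
The Hasse--Weil $L$-function of $H^k(\Mb_{3,n})$ has meromorphic continuation to $\mathbb C$.
\end{theorem}

The series $D$ and $E$ are motivic versions of those with which Bini, Gaiffi and Polito \cite{BGP} computed the numerical Euler characteristic of $\Mb_{2,n}$; for arbitrary genus see \cite{BH}. The motivic Euler characteristic is known for all $n$ only in genus at most $2$, see \cite{G,P,Ki}. In genus $3$, Bergstr\"om and Faber \cite{BF} determined it for $n\leq14$, assuming a case of the Langlands correspondence. In genus $4$ it has been computed for $n\leq7$ in \cite{BCPS}. Some of the $T_{3,\lambda}$ are expected not to come from Siegel modular varieties; these are the Teichm\"uller motives of \cite{BF,CFG}.

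The genus $3$ case of Theorem \ref{lef} is a short consequence of the affineness of the space of smooth plane quartics, and may be known to specialists. Petersen and Tommasi \cite{PT} use the affineness of $\M_2$ in a similar spirit. The main point is part iii). We use two Weil divisors on the theta divisor of a Jacobian of dimension $4$ to carry the cohomology of odd local systems into that of the universal theta divisor over $\A_4$, where a weak Lefschetz theorem applies. The same degeneration of theta divisors was used for another purpose in \cite{KW}. The automorphic inputs of Theorem \ref{hw} are quoted, chiefly from \cite{P,T}.

Our results stop short of a formula for the Betti numbers: we do not compute the terms lying in $\mathsf B_3$ and $\mathsf B_4$, nor the dimensions of the $T_{g,\lambda}$. We have no analogue of Theorem \ref{lef} for $g\geq5$.

\section{Inner cohomology of ample divisors}\label{ample}

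In sections \ref{ample}, \ref{m4} and \ref{m3} we work with complex varieties, and with local systems over a field of characteristic zero. A local system and its pullbacks are denoted by the same letter.

\subsection{A weak Lefschetz theorem}
The weak Lefschetz theorem fails for non-compact varieties. For inner classes, however, its usual proof still works, and it requires no information about a compactification.

\begin{lemma}\label{weak}
Let $X$ be a smooth quasi-projective variety of dimension $m$, let $Y\subset X$ be the zero set of a section $s$ of an ample line bundle, and let $\W$ be a local system on $X$. For $k\leq m-2$, every class in $H^k_!(Y,\W)$ is the restriction of a class in $H^k(X,\W)$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space by sections of a power of the line bundle, taking the corresponding power of $s$ as the coordinate $x_0$. Let $\overline X$ be the closure of $X$. Then $U=\overline X\cap\{x_0\neq0\}$ is affine and contains $X\setminus Y$ as an open subset.

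Let $P$ be the intermediate extension of $\W[m]$ from $X\setminus Y$ to $U$, and let $\overline P$ be the extension of $P$ by zero to $\overline X$. Artin's vanishing theorem \cite[4.1]{BBD} gives
\[
H^i(\overline X,\overline P)=H^i_c(U,P)=0\qquad\text{for }i<0 .
\]
If $j:X\setminus Y\to X$ is the inclusion, then $\overline P|_X=j_!\W[m]$. Hence the map
\[
H^{k+1}_c(X,j_!\W)\longrightarrow H^{k+1}(X,j_!\W)
\]
factors through $H^{k+1-m}(\overline X,\overline P)$, and so it vanishes for $k\leq m-2$. Now compare the long exact sequences of $0\to j_!\W\to\W\to\W|_Y\to0$ with and without compact supports. The connecting map $H^k(Y,\W)\to H^{k+1}(X,j_!\W)$ kills $H^k_!(Y,\W)$, and the claim follows.
\end{proof}

\subsection{The universal theta divisor}
Let $g\geq3$. Denote by $A$ and $M$ the fine moduli spaces of principally polarized abelian varieties and of curves with a symplectic level $8$ structure. They are smooth, connected and quasi-projective. Their stack quotients by $G=\mathrm{Sp}_{2g}(\Z/8)$ are $\A_g$ and $\M_g$.

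The element $-1\in G$ acts trivially on $A$. On $M$ it acts by an involution $\sigma$ whose fixed locus is the hyperelliptic locus. The fibres of the Torelli map $\tau:M\to A$ are the orbits of $\sigma$, and $\tau$ is finite over the open set of indecomposable abelian varieties; see \cite{OS}.

For a local system $\W$ on $A$, the identity $\tau\sigma=\tau$ makes $\sigma$ act on $H^k(M,\W)$ and $H^k_c(M,\W)$. We denote the eigenspaces by the superscripts $\pm$. Since $-1$ acts on $\V_\lambda$ by $(-1)^{|\lambda|}$, the space
\[
H^k_c(\M_g,\V_\lambda)=H^k_c(M,\V_\lambda)^G
\]
lies in the $+$ eigenspace if $|\lambda|$ is even, and in the $-$ eigenspace if $|\lambda|$ is odd.

Let $\pi:X\to A$ be the universal abelian variety. Let $\Theta\subset X$ be the divisor of Riemann's theta function $\vartheta(\Omega,z)$. It is symmetric and relatively ample.

\begin{lemma}\label{thetaample}
The divisor $\Theta$ is ample on $X$.
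\end{lemma}

\begin{proof}
We work in $\mathrm{Pic}\otimes\Q$. Let $\eta$ be the determinant of the Hodge bundle, which is ample on $A$. Since $\vartheta(\Omega,0)$ has weight $1/2$, the class $\Xi=\Theta-\frac12\pi^*\eta$ is trivial along the zero section. It is also symmetric, so $[N]^*\Xi=N^2\Xi$ by the theorem of the cube.

As $\Xi$ is relatively ample, $\Xi+c\,\pi^*\eta$ is ample for some $c>0$. So is its pullback $N^2\Xi+c\,\pi^*\eta$ under the finite map $[N]$. For $N^2\geq2c$ we obtain $N^2\Theta$ by adding to this class a nonnegative multiple of the semiample class $\pi^*\eta$.
\end{proof}

\begin{lemma}\label{smooth}
If $g=4$, the total space $\Theta$ is smooth at every point lying over $\tau(M)$.
\end{lemma}

\begin{proof}
By the heat equation, the derivatives $\partial\vartheta/\partial\Omega_{ij}$ are nonzero multiples of the $\partial^2\vartheta/\partial z_i\partial z_j$. A singular point of $\Theta$ therefore has multiplicity at least $3$ on its fibre. On a Jacobian, Riemann's singularity theorem identifies this multiplicity with $h^0$ of a line bundle of degree $3$. By Clifford's theorem that number is at most $2$.
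\end{proof}

\section{The inner cohomology of $\M_4$}\label{m4}

Here $g=4$, so that $M$, $A$, $\Theta$ and $X$ have dimensions $9$, $10$, $13$ and $14$. Let $\W$ be any local system on $A$. We treat the two eigenspaces of $\sigma$ separately.

\begin{proposition}\label{plus}
For $k\leq8$, the space $H^k_!(M,\W)^+$ lies in the image of $H^k(A,\W)$.
\end{proposition}

\begin{proof}
By Igusa's theorem \cite{I}, the closure $J$ of $\tau(M)$ in $A$ is the zero set of the Schottky form, which is a section of the ample bundle $\eta^{\otimes8}$. The quotient $M/\sigma$ is homeomorphic to the open subset $\tau(M)$ of $J$. Hence the map $H^k_c(M,\W)^+\to H^k(M,\W)^+$ factors through $H^k_c(J,\W)\to H^k(J,\W)$. Now apply Lemma \ref{weak} with $m=10$.
\end{proof}

We turn to the anti-invariant classes. Let $p:S\to M$ be the triple fibre product of the universal curve, and let $\psi$ be the relative canonical class of the first factor.

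For a curve $C$, let $W_d\subset\mathrm{Pic}^d(C)$ be the locus of effective classes. By Riemann's theorem there is a unique translation $\mathrm{Pic}^3(C)\to\mathrm{Pic}^0(C)$ which carries $W_3$ to the fibre of $\Theta$, and it consists in subtracting a theta characteristic $\kappa$. We obtain a morphism over $A$
\[
\iota:S\to\Theta,\qquad(C;x_1,x_2,x_3)\mapsto x_1+x_2+x_3-\kappa .
\]

Let $A^\circ\subset A$ be the complement of the decomposable locus and of $\pi(\mathrm{Sing}\,\Theta)$. It is open, and it contains $\tau(M)$ by Lemma \ref{smooth}. Let $\Theta^\circ$ be the part of $\Theta$ lying over $A^\circ$. The varieties $M$, $S$ and $\Theta^\circ$ are smooth, and they are proper over $A^\circ$. We can therefore define
\begin{align*}
u&:H^k(M,\W)\to H^{k+4}(\Theta^\circ,\W),& u(\beta)&=\tfrac1{12}\,\iota_*(\psi\cup p^*\beta),\\
v&:H^{k+4}(\Theta^\circ,\W)\to H^k(M,\W),& v(\alpha)&=\tfrac1{12}\,p_*(\psi\cup\iota^*\alpha).
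\end{align*}
The same formulas define maps on cohomology with compact supports, compatibly with $H_c\to H$.

\begin{lemma}\label{corr}
$v\circ u=2(1-\sigma^*)$.
\end{lemma}

\begin{proof}
We use relative correspondences over $A^\circ$, as in \cite{CH}. They act on direct images to $A^\circ$, and hence on cohomology with coefficients in $\W$. The maps $u$ and $v$ are induced by
\[
Z=\tfrac1{12}(p,\iota)_*(\psi\cap[S])\in CH_{11}(M\times_{A^\circ}\Theta^\circ)_\Q
\]
and by its transpose. Their composition is a cycle class of dimension $11+11-13=9$ on $M\times_{A^\circ}M$. This fibre product is the union of the diagonal and the graph of $\sigma$, both irreducible of dimension $9$. Hence
\[
v\circ u=a_1+a_2\,\sigma^*,\qquad a_1,a_2\in\Q .
\]

To find the coefficients, we restrict the correspondences to a general complete intersection curve $R\subset A^\circ$. By Bertini's theorem, $Y=\Theta\times_AR$ is a smooth fourfold, and $M\times_AR$ is reduced and consists of non-hyperelliptic curves. We may assume that it contains a point $m$, with underlying curve $C$. Let $\Theta_C\cong W_3$ be the fibre of $Y$ over $\tau(m)$. Then
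\[
a_1=Z_m\cdot Z_m,\qquad a_2=Z_m\cdot Z_{\sigma m},
\]
where $Z_m$ and $Z_{\sigma m}$ are $2$-cycles on $\Theta_C$ and the intersections are taken in $Y$.

For $q\in C$, put $\Sigma=W_2+q$ and $\Sigma^-=K_C-W_2-q$. The class $\psi$ has degree $6$ on $C$, and $C^2\to W_2$ has degree $2$. Thus $Z_m$ is algebraically equivalent to $\Sigma$ on $\Theta_C$. Replacing $m$ by $\sigma m$ composes $\iota$ with $-1$, so $Z_{\sigma m}$ is algebraically equivalent to $\Sigma^-$.

Since $C$ is not hyperelliptic, $\Sigma$ is a smooth surface isomorphic to $\Sym^2C$. Let $\theta$ be the polarization class on it, and let $x$ be the class of the curve of divisors containing a fixed point. We have \cite[Chapter VII]{ACGH}
\[
x^2=1,\quad x\theta=4,\quad\theta^2=12,\quad c_1(\Sigma)=-x-\theta,\quad c_2(\Sigma)=15 .
\]
The tangent bundle of $X\times_AR$ has trivial Chern classes along a fibre, so $c(T_Y|_\Sigma)=(1+\theta)^{-1}$. The self-intersection of $\Sigma$ is the second Chern class of its normal bundle, namely
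\[
a_1=\theta^2+\theta\,c_1(\Sigma)+c_1(\Sigma)^2-c_2(\Sigma)=12-16+21-15=2 .
\]

For $q\neq q'$, Weil's decomposition \cite[\S11.9]{BL} reads
\[
W_3\cdot(W_3+q-q')=(W_2+q)+(K_C-W_2-q').
\]
So $\Sigma+\Sigma^-$ is algebraically equivalent to a Cartier divisor $N$ on $\Theta_C$. Since $\Theta_C$ is a fibre of $Y\to R$, the bundle $\mathcal O_Y(\Theta_C)$ is trivial on $\Sigma$, and therefore
\[
a_1+a_2=\int_\Sigma c_1(\mathcal O(N))\,c_1(\mathcal O_Y(\Theta_C))=0 .\qedhere
\]
\end{proof}

The map $\iota$ depends on the level structure. To remove this dependence we use
\[
\varphi=[2]\circ\iota:S\to X,\qquad(C;x_1,x_2,x_3)\mapsto2(x_1+x_2+x_3)-K_C,
\]
and we set $\Phi(\alpha)=p_*(\psi\cup\varphi^*\alpha)$.

\begin{proposition}\label{minus}
For $k\leq8$, the space $H^k_!(M,\W)^-$ lies in the image of
$\Phi:H^{k+4}(X,\W)\to H^k(M,\W)$.
\end{proposition}

\begin{proof}
Let $\beta\in H^k_c(M,\W)^-$, with image $\overline\beta\in H^k(M,\W)$. Extend $u(\beta)\in H_c^{k+4}(\Theta^\circ,\W)$ by zero to $\Theta$. Its image in $H^{k+4}(\Theta,\W)$ is an inner class, and $k+4\leq12=\dim X-2$. By Lemmas \ref{weak} and \ref{thetaample}, it is the restriction of some $\alpha\in H^{k+4}(X,\W)$. In particular $\alpha|_{\Theta^\circ}=u(\overline\beta)$, and Lemma \ref{corr} gives
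\[
4\overline\beta=v(\alpha|_{\Theta^\circ})=\tfrac1{12}\,p_*(\psi\cup\iota^*\alpha).
\]
The map $[2]^*$ acts by $2^j$ on $R^j\pi_*\Q$, so it is bijective on $H^{k+4}(X,\W)$. Writing $\alpha=[2]^*\alpha'$, we find $48\overline\beta=\Phi(\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef} for $g=4$]
Take $\W=\V_\lambda$. Part i) follows from Proposition \ref{plus} by averaging over $G$.

Let $|\lambda|$ be odd, and let $\mathcal X\to\A_4$ be the universal abelian variety. The maps $\varphi$ and $p$ and the class $\psi$ are defined over $\Q$ without level structure. Averaging over $G$ in Proposition \ref{minus}, we see that $H^k_!(\M_4,\V_\lambda)$ lies in the image of the Galois equivariant map
\[
\Phi:H^{k+4}(\mathcal X,\V_\lambda)(2)\to H^k(\M_4,\V_\lambda).
\]
The eigenspaces of $[2]^*$ give a decomposition $R\pi_*\Q_\ell=\bigoplus_j\bigwedge^j\V[-j]$, and so
\[
H^{k+4}(\mathcal X,\V_\lambda)=\bigoplus_{j=0}^8H^{k+4-j}(\A_4,{\textstyle\bigwedge^j}\V\otimes\V_\lambda).
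\]
The summands with $j$ even are zero, because $-1$ acts on their coefficients by $-1$. Furthermore, $\Phi$ is induced by a morphism $\tau^*R\pi_*\Q_\ell(2)\to\Q_\ell[-4]$ on $\M_4$. Its $j$-th component belongs to $\mathrm{Ext}^{j-4}(\bigwedge^j\V(2),\Q_\ell)$, which is zero for $j<4$. Only $j=5$ and $j=7$ remain, and this is iii).
\end{proof}

\section{The inner cohomology of $\M_3$}\label{m3}

In genus $3$ the theta divisor is not needed.

\begin{proof}[Proof of Theorem \ref{lef} for $g=3$]
The quotient $M/\sigma$ is homeomorphic to an open subset of $A$. Hence $H^k_c(M,\W)^+\to H^k(M,\W)^+$ factors through $H^k(A,\W)$. Taking $G$-invariants gives i).

Let $M'\subset M$ be the non-hyperelliptic locus. It is affine, since it is finite over the moduli space of smooth plane quartics. The involution $\sigma$ fixes $M\setminus M'$ pointwise, so $H^*_c(M\setminus M',\W)^-=0$. By Artin's vanishing theorem,
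\[
H^k_c(M,\W)^-=H^k_c(M',\W)^-=0\qquad\text{for }k<6 .
\]
This gives ii).
\end{proof}

The two cases together yield a vanishing theorem, analogous to the one for local systems of regular weight on $\A_g$.

\begin{corollary}
Let $g=3$ or $4$. If $\lambda_i-\lambda_{i+1}\geq3$ for $i<g$ and $\lambda_g\geq2$, then $H^k_!(\M_g,\V_\lambda)=0$ for all $k\neq3g-3$.
\end{corollary}

\begin{proof}
The weights of $\bigwedge^j\V$ have entries in $\{0,\pm1\}$. So every summand $\V_\mu$ of $\bigwedge^j\V\otimes\V_\lambda$ satisfies $\mu_1>\dots>\mu_g>0$. For such $\mu$, Li and Schwermer \cite{LS} proved that $H^i(\A_g,\V_\mu)=0$ when $i<g(g+1)/2$. Now use Theorem \ref{lef} and Poincar\'e duality.
\end{proof}

\section{Generating functions and graphs}\label{graphs}

Let $g\geq2$. We divide the stable graphs of genus $g$ into two classes. A graph with a vertex of genus $g$ consists of that vertex and of trees of rational vertices attached to it. The strata of these graphs form the open substack $\M^{rt}_{g,n}\subset\Mb_{g,n}$. We call all the other graphs \emph{degenerate}. The stratum of a graph $\Gamma$ is
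\[
\M_\Gamma=\Big(\prod_v\M_{g(v),n(v)}\Big)\Big/\mathrm{Aut}\,\Gamma .
\]

\begin{proposition}\label{trees}
\[
\sum_{n\geq0}e_c(\M^{rt}_{g,n})\frac{t^n}{n!}=(1+D)^{1+\LL}\sum_\lambda e_c(\M_g,\V_\lambda)\,B_\lambda(-E).
\]
\end{proposition}

\begin{proof}
As in \cite{BGP}, the series $D$ enumerates rooted stable trees, including the single leaf. The left hand side is therefore $\sum_me_c(\M_{g,m})D^m/m!$.

The direct image with compact supports of the constant sheaf along $\M_{g,m}\to\M_g$ has class $\xi(\xi-1)\cdots(\xi-m+1)$, where $\xi=1-\V+\LL$. Our series is thus obtained by applying $e_c(\M_g,-)$ to
\[
(1+D)^\xi=(1+D)^{1+\LL}\exp(-E\,\V).
\]
It remains to show that $\exp(y\V)=\sum_\lambda B_\lambda(y)\V_\lambda$, an identity of Grabiner and Magyar \cite{GM}. By Weyl's character formula, the multiplicity of the representation $\lambda$ in a character of $\mathrm{Sp}_{2g}$ is the coefficient of $\prod z_i^{l_i}$ in the product of that character with $\det(z_i^{r_j}-z_i^{-r_j})$. Here the character is
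\[
\prod_{i=1}^g\exp\big(y(z_i+z_i^{-1})\big)=\prod_{i=1}^g\sum_{m\in\Z}I_m(2y)z_i^m,
\]
and we obtain $B_\lambda(y)$ with $\LL=1$. The powers of $\LL$ are forced by the weights: each copy of $\V_\lambda$ in $\V^{\otimes m}$ is twisted by $\LL^{(m-|\lambda|)/2}$.
\end{proof}

For the degenerate graphs we need individual cohomology groups, and not only Euler characteristics. We say that a representation \emph{lies in} $\mathsf S_h$ or $\mathsf B_g$ if all its irreducible constituents do. These conditions are stable under subquotients, extensions and Tate twists. They are also stable under duality, by Poincar\'e duality on $\A_h$ and on $\M_3$.

Let $\mathcal C\to\M_h$ be the universal curve, $h\geq2$. The relative canonical class splits the direct image of $\Q_\ell$ as $\Q_\ell\oplus\V[-1]\oplus\Q_\ell(-1)[-2]$. By the K\"unneth formula, the direct image along the fibre power $\mathcal C^m\to\M_h$ is a direct sum of shifted Tate twists of local systems $\V_\mu$ with $|\mu|\leq m$. Every $\V_\mu[-m]$ with $|\mu|=m$ occurs in it.

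\begin{lemma}\label{vertex}
For $h\geq2$, each irreducible constituent of $H^*_c(\M_{h,m})$ is a Tate twist of a constituent of some $H^*_c(\M_h,\V_\mu)$ with $|\mu|\leq m$. For $h\leq2$, the representation $H^*_c(\M_{h,m})$ lies in $\mathsf S_h$.
\end{lemma}

\begin{proof}
The first assertion holds for $\mathcal C^m$. The complement of $\M_{h,m}$ in $\mathcal C^m$ is stratified by copies of $\M_{h,m'}$ with $m'<m$, so we conclude by induction on $m$. For $h=1$ the same argument applies to the powers of the universal elliptic curve over $\A_1$. For $h=0$ the cohomology is of Tate type. For $h=2$ we use that $\M_2$ is open in $\A_2$, with complement $(\A_1\times\A_1)/S_2$.
\end{proof}

\begin{proposition}\label{boundary}
Let $g=3$ or $4$. Suppose that $H^*_c(\M_\Gamma)$ lies in $\mathsf B_g$ for every degenerate graph $\Gamma$ of genus $g$. Then the kernel of $H^k_c(\M_g,\V_\lambda)\to H^k_!(\M_g,\V_\lambda)$ lies in $\mathsf B_g$, for all $k$ and $\lambda$.
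\end{proposition}

\begin{proof}
Put $m=|\lambda|$ and $\partial=\Mb_{g,m}\setminus\M^{rt}_{g,m}$. By hypothesis $H^*(\partial)$ lies in $\mathsf B_g$. Consider the maps
\[
H^i_c(\M^{rt}_{g,m})\to H^i(\Mb_{g,m})\to H^i(\M^{rt}_{g,m}).
\]
The kernel of the first is a quotient of $H^{i-1}(\partial)$. The kernel of the second is a quotient of $H^i_\partial(\Mb_{g,m})$, which is dual to a Tate twist of a cohomology group of $\partial$. Hence the kernel of the composition lies in $\mathsf B_g$.

The morphism $\M^{rt}_{g,m}\to\mathcal C^m$ is proper and birational, and both stacks are smooth. So $\V_\lambda[-m]$ is a direct summand of the direct image of $\Q_\ell$ along the proper map $\M^{rt}_{g,m}\to\M_g$. It follows that $H^k_c(\M_g,\V_\lambda)\to H^k(\M_g,\V_\lambda)$ is a direct summand of the composition above, with $i=k+m$.
\end{proof}

\section{The generating function for genus $3$}\label{k3}

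\begin{proof}[Proof of Theorem \ref{genus3}]
The vertices of a degenerate graph of genus $3$ have genus at most $2$, and their genera add up to at most $3$. By Lemma \ref{vertex} and the K\"unneth formula, the cohomology of its stratum lies in $\mathsf B_3$. Therefore $K_3$ is congruent to the series of Proposition \ref{trees}, and Proposition \ref{boundary} applies.

For $|\lambda|$ odd, Theorem \ref{lef} and duality give
\[
e_c(\M_3,\V_\lambda)\equiv\sum_k(-1)^k[H^k_!(\M_3,\V_\lambda)]=T_{3,\lambda}\pmod{\mathsf B_3}.
\]
For $|\lambda|$ even, the cohomology of $\V_\lambda$ on $\M_3$ is that of the Jacobian locus in $\A_3$. The complement of this locus is the disjoint union of $\M_2\times\A_1$ and $\A_1^3/S_3$. So $e_c(\M_3,\V_\lambda)\equiv e_c(\A_3,\V_\lambda)$. We conclude by observing that $B_\lambda(-y)=(-1)^{|\lambda|}B_\lambda(y)$.
\end{proof}

For Theorem \ref{hw} we need the following known results. In them $F_2$ and $F_3$ range over the eigenforms which are not lifts of elliptic modular forms.

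\begin{itemize}
\item[(a)] Up to Tate twist, a Siegel representation of genus $1$ is $1$ or some $\rho_f$ \cite{De}. A Siegel representation of genus $2$ is one of these or a constituent of some $\rho_{F_2}$ \cite[Theorem 2.1]{P}.
\item[(b)] The representations $\rho_f$ and $\rho_{F_2}$ are symplectic up to a multiplier, pure of odd weight, unramified outside $\ell$ and crystalline at $\ell$; see \cite{De,W} and \cite[\S3]{BF}. Each $\rho_f$ is irreducible, and each $\rho_{F_2}$ is irreducible for all sufficiently large $\ell$ \cite[Theorem B]{R}.
\item[(c)] The class $e_c(\A_3,\V_\lambda)$ is an integral combination of Tate twists of representations $1$, $\rho_f$, $\rho_f\otimes\rho_{f'}$, $\rho_{F_2}$ and $\rho_{F_3}$, the last being pure of even weight. This is part of the formula conjectured in \cite{BFG} and proved by Ta\"\i bi \cite{T}.
\item[(d)] The $L$-functions of $\rho_f\otimes\rho_{f'}$, $\Sym^2\rho_f$, $\Sym^4\rho_f$, $\rho_f\otimes\rho_{F_2}$ and $\rho_{F_3}$ have meromorphic continuation. For the first four this follows from Rankin--Selberg theory \cite{JPS} and the transfers of \cite{GJ,Ar}. For the last see \cite{CG}.
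\end{itemize}

\begin{proof}[Proof of Theorem \ref{hw}]
Since $\Mb_{3,n}$ is smooth and proper over $\Z$, the class $[H^k(\Mb_{3,n})]$ is the weight $k$ part of $e_c(\Mb_{3,n})$. The terms $T_{3,\lambda}$ in Theorem \ref{genus3} have odd weight and do not contribute to it. By (a) and (b), an irreducible representation of even weight in $\mathsf B_3$ is a Tate twist of a constituent of $1$, $\rho_f\otimes\rho_{f'}$ or $\rho_f\otimes\rho_{F_2}$. Together with (c), this expresses $[H^k(\Mb_{3,n})]$ as an integral combination of Tate twists of such constituents and of representations $\rho_{F_3}$. The first assertion follows.

By purity and the trace formula, the Euler factors of $H^k(\Mb_{3,n})$ do not depend on $\ell$. For fixed $n$, our arguments involve only local systems $\V_\mu$ with $|\mu|\leq n+6$. They therefore involve a finite set of eigenforms which does not depend on $\ell$. Choose $\ell$ so that all the $\rho_{F_2}$ in this set are irreducible. By (d), it is enough to show that, for $\rho=\rho_{f'}$ or $\rho=\rho_{F_2}$, the product $\rho_f\otimes\rho$ is either irreducible or a sum of Tate twists of $1$, $\Sym^2\rho_f$ and $\Sym^4\rho_f$.

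Let $H$ be the Zariski closure of the image of $\rho_f\oplus\rho$. It is reductive, and all its representations give Galois representations which are unramified outside $\ell$ and crystalline at $\ell$. If one of these has finite image, it is unramified at every prime and hence trivial. So $H$ is connected, and its characters give integral powers of the cyclotomic character.

The derived group $H'$ therefore acts irreducibly on $\rho_f$ and on $\rho$. Its image is $\mathrm{SL}_2$ in the first representation. In the second it is $\mathrm{SL}_2$, $\Sym^3\mathrm{SL}_2$ or $\mathrm{Sp}_4$, because $\rho$ is symplectic. By Goursat's lemma there are two cases. If the Lie algebra of $H'$ is the product of the two simple Lie algebras, then $\rho_f\otimes\rho$ is irreducible. Otherwise it is $\mathfrak{sl}_2$, and $\rho$ is a twist of $\rho_f$ or of $\Sym^3\rho_f$ by a character of $H$. In this case the Clebsch--Gordan formula gives the claim.
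\end{proof}

\section{The generating function for genus $4$}\label{k4}

We sort the stable graphs of genus $4$ by the largest genus of a vertex.

\subsection{Graphs with all vertices of genus at most $2$}
By Lemma \ref{vertex} and the K\"unneth formula, the cohomology of these strata lies in $\mathsf S_4\subset\mathsf B_4$.

\subsection{Graphs with a vertex of genus $3$}
We saw in section \ref{k3} that Proposition \ref{boundary} applies in genus $3$. Together with Theorem \ref{lef} and duality, it shows that every irreducible constituent of $H^*_c(\M_3,\V_\mu)$ lies in $\mathsf S_3$ or is a constituent of $T_{3,\mu}$. The other vertices of the graph are rational, except for at most one of genus $1$. By Lemma \ref{vertex}, the cohomology of these strata lies in $\mathsf B_4$.

\subsection{Graphs with a vertex of genus $4$}
The two previous cases cover all degenerate graphs. Hence $K_4$ is congruent modulo $\mathsf B_4$ to the series of Proposition \ref{trees}, and Proposition \ref{boundary} applies in genus $4$.

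For $k\neq9$, the group $H^k_!(\M_4,\V_\lambda)$ lies in $\mathsf S_4$, by Theorem \ref{lef} and duality. It follows that
\[
e_c(\M_4,\V_\lambda)\equiv\sum_k(-1)^k[H^k_!(\M_4,\V_\lambda)]\equiv-T_{4,\lambda}\pmod{\mathsf B_4}.
\]
Substituting in Proposition \ref{trees}, we obtain
\[
K_4(t)\equiv-(1+D)^{1+\LL}\sum_\lambda T_{4,\lambda}\,B_\lambda(-E)\pmod{\mathsf B_4},
\]
which is Theorem \ref{genus4}.\qed

\end{document}
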